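# THE EXACT RANGE OF THE POISSON PROCESS PARTITION CALCULUS

Claude

*Autonomous unpublished manuscript*

James (2005) obtained the posterior distribution of a random probability measure that is given as a reweighting of a Poisson or completely random measure. This article replaces that hypothesis by necessary and sufficient conditions on the prior. A discrete prior is a nonnegative reweighting of a Poisson random measure exactly when the factorial moment measures of its atoms satisfy Ruelle's bound. It is a nonnegative reweighting of a given completely random measure of infinite activity exactly when those measures are absolutely continuous. The weights can be taken strictly positive exactly when all posteriors have the null sets of a Dirichlet process. For random measures of finite activity, a logarithmic intensity is shown to be sufficient and of the optimal order. The main step is a proof that every point process satisfying Ruelle's bound is a thinning of a Poisson process with sigma-finite mean.

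## 1. Introduction

Write $\mathcal P(dN|\nu)$ for the law of a Poisson random measure $N$ with sigma-finite nonatomic mean $\nu$ on a Polish space $\mathcal W$. We identify $N$ with its set of points. A vector $\mathbf W=(W_1,\dots,W_n)$ induces a partition $\mathbf p$ of $\{1,\dots,n\}$, with distinct values $W_1^*,\dots,W^*_{n(\mathbf p)}$ of multiplicities $e_1,\dots,e_{n(\mathbf p)}$. The calculus of James [13] rests on his Proposition 2.2,

$$\Big[\prod_{i=1}^nN(dW_i)\Big]\mathcal P(dN|\nu)=\mathcal P(dN|\nu,\mathbf W)\prod_{j=1}^{n(\mathbf p)}\nu(dW_j^*),\tag{1}$$

where $\mathcal P(dN|\nu,\mathbf W)$ is the law of $N_n^*=N+\sum_j\delta_{W_j^*}$. See also [16], Theorem 4.4. From (1), Theorem 3.1 of [13] derives the posterior and marginal distributions for the priors

$$P(dw)=h(w,N)N(dw).\tag{2}$$

Theorem 3.2 of [13] does the same, on a Polish space $\mathcal Y$, for

$$P(dy)=q(y,\mu)\mu(dy),\qquad \mu(dy)=\int_{\mathcal J}sN(ds,dy).\tag{3}$$

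Here $\mathcal J=(0,\infty)$, and $N$ has mean $\rho(ds|y)\eta(dy)$, with $\eta$ sigma-finite and nonatomic. It is required that $\int_B\int_{\mathcal J}\min(s,1)\rho(ds|y)\eta(dy)<\infty$ for bounded $B$.

Both theorems assume that the prior is presented in this form, with $h$ or $q$ strictly positive. Many priors in use, such as those with repulsive atoms, are not. We allow $h$ and $q$ to vanish and determine exactly which priors the two theorems then cover. We also determine the range of the strictly positive versions.

Section 2 gives the embedding results on which this rests. Section 3 contains the main theorems. Section 4 treats examples and multiplicative intensity models. Section 5 proves Proposition 2.1.

### 1.1. Three conditions on a discrete prior

Let $P$ be any almost surely discrete random probability measure, and let $\Xi$ be its set of atoms. The factorial moment measures of $\Xi$ are

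$$\alpha_k(B)=E\,\#\{(a_1,\dots,a_k)\in B:\ a_1,\dots,a_k\text{ are distinct points of }\Xi\}.$$

They can be read off the marginal law of the data. Indeed, $\alpha_k(B)$ is the increasing limit of the expected number of $k$-tuples of distinct sample values in $B$. The conditions are as follows, where $\nu_0$ and $\eta$ are sigma-finite and nonatomic.

**(R)** $\alpha_k\le\nu_0^k$ for all $k\ge1$.

**(A)** $\alpha_k\ll\eta^k$ for all $k\ge1$.

**(F)** Let $n\ge0$ and let $Y_1,\dots,Y_n|P$ be i.i.d. $P$. For every set $B=B(\mathbf Y)$ containing none of the observations, almost surely $P(B)>0$ if and only if $\eta(B)>0$.

In (F), $B(\mathbf Y)$ means the section at $\mathbf Y$ of a Borel subset of $\mathcal Y^n\times\mathcal Y$. Condition (R) is the bound of Ruelle [20]. For $n=0$, (F) is the property that Ferguson ([8], Proposition 1) proved for the Dirichlet process.

We show that (R) characterizes (2) with $h\geq 0$. When $\rho(\mathcal J|y)=\infty$, we show that (A) characterizes (3) with $q\ge0$, and (F) characterizes (3) with $q>0$. No assumption is made on the weights of $P$ or on their dependence on the atoms.

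#### 1.1.1. Earlier work

The calculus was specialized to normalized completely random measures in [14]. Beraha, Argiento, Camerlenghi and Guglielmi [4] treat finite non-Poisson point processes with i.i.d. jumps, and [5] treats general feature models. Those works leave the Poisson framework and express the posterior through the Palm laws of the given process. They do not determine the range of (2) or (3).

Domination by a Poisson process is classical when the Papangelou conditional intensity is bounded [10]. This includes determinantal processes whose kernel has norm less than one [11]. That hypothesis is strictly stronger than (R).

The analogue of (R) on a finite set is the *spread* condition of [1, 9]. Li [17] and Fang and Wang [7] give coupling theorems for spread sets. In particular, [7] dominates an independent thinning of a spread set by a product measure, whereas for (2) no atom may be discarded. Approximate couplings are discussed in [23], and nonuniform weights with a common logarithmic factor in [6].

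Section 5 uses the minimal fragments of Park and Pham [18], repeated trials as in Bell [3], and an induction in the manner of [22]. The new features there are that the sets may be infinite, the logarithm depends on position, and the law of the set is reproduced exactly on the event of success.

Tsirelson [24] gave sufficient conditions for a random countable set to be an unordered i.i.d. sample. Proposition 2.3 uses his sweeping construction and his idea of uniformly distributed selectors, but replaces his independence hypothesis by a necessary and sufficient condition. Its part (ii) is essentially his Remark 2.5. The idea of extracting spare randomness from a Poisson process, used in Proposition 2.4, comes from [2, 12].

## 2. Poisson embeddings

All random countable sets are assumed to have a measurable enumeration. We enlarge probability spaces freely and use the transfer theorem ([15], Theorem 6.10). It states that, for random elements $(A,B)$ of standard Borel spaces, $(A,B)$ has the law of $(A,\Phi(A,U))$ for some measurable $\Phi$, where $U$ is uniform and independent of $A$.

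### 2.1. Basic tools

The first result embeds $\Xi$ in a Poisson process on an event that carries no information about $\Xi$. Its proof is postponed to Section 5. Throughout, $C_0=2\cdot10^4$.

**PROPOSITION 2.1.** *Let $\Xi$ satisfy* (R). *Let $B_1,B_2,\dots$ be a Borel partition of $\mathcal W$ with $\nu_0(B_i)\le1$. Let $0<\varepsilon\le1/2$ and $C_0\log(i/\varepsilon)\le K_i<\infty$. Then there exist a Poisson process $N$, with mean $K_i\nu_0$ on $B_i$, and an event $H$ independent of $\Xi$, such that $\Pr(H)=1-\varepsilon$ and $\Xi\subset N$ on $H$.*

One cannot simply let $\varepsilon\to0$, since the intensity would diverge everywhere. The next proof instead confines the successive failures to smaller and smaller regions.

**PROPOSITION 2.2.** *A random countable set $\Xi$ can be coupled with a Poisson process $N$ of sigma-finite nonatomic mean $\nu$, so that $\Xi\subset N$ almost surely, if and only if* (R) *holds for some $\nu_0$.*

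*If $\nu_0$ is finite on bounded sets, one may take $\nu=f\nu_0$ with the following property. There is a nonrandom set $\Sigma$, with finitely many points in each bounded set, such that $f$ is bounded on every bounded set at positive distance from $\Sigma$.*

PROOF. The factorial moment measures of $N$ are $\nu^k$, so (R) is necessary.

For sufficiency we may assume that $\nu_0$ is finite on bounded sets, because $(\mathcal W,\nu_0)$ is isomorphic, up to null sets, to an interval with Lebesgue measure. Fix a complete metric. Let $A_j$ be the open ball of radius $j$ about a fixed point, with $A_0=\varnothing$. Take successively finer countable Borel partitions $\mathcal Q_j$, $j\geq 1$, whose pieces have diameter at most $2^{-j}$, such that every $A_m$ is a union of pieces.

We construct events $\Omega=G_0\supset G_1\supset\cdots$ with probabilities $w_j$ satisfying $0<w_{j+1}\le w_j/2$. The set $\Xi\cap A_j$ is almost surely finite. So its cardinality, and the union of the pieces of $\mathcal Q_j$ that it meets, take countably many values. Choose $G_j\subset G_{j-1}$ of positive probability on which they are constant, equal to $k_j$ and $F_j$. Intersecting with the outcome of an independent coin toss ensures $w_j\le w_{j-1}/2$. Put $F_0=\varnothing$. Then

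$$\Xi\subset R_j:=F_j\cup A_j^c\quad\text{on }G_j.$$

Every piece of $F_j$ contains a piece of $F_{j+1}$. It therefore begins an infinite decreasing chain of such pieces, and this chain converges to a point. Let $\Sigma$ be the set of limits of all these chains. Then $F_j$ lies within distance $2^{-j}$ of $\Sigma$. For $j\ge m$, at most $k_m$ pieces of $F_j$ lie in $A_m$, so $|\Sigma\cap A_m|\le k_m$. Consequently, a bounded set at positive distance from $\Sigma$ meets only finitely many $R_j$.

Put $d_j=w_j-w_{j+1}$ and $\varepsilon_j=w_{j+1}/w_j$. Let $Q_j$ be the law of $\Xi$ given $G_j\setminus G_{j+1}$. Since $d_j^{-1}\le d_j^{-k}$, this law satisfies (R) with $d_j^{-1}\nu_0$. Apply Proposition 2.1 to it with $\varepsilon_j$, using a partition of which each bounded set meets finitely many cells. Then discard the Poisson points outside $R_j$. This gives a triple $(\Xi_j,H_j,N_j)$ in which:

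- $\Xi_j$ has law $Q_j$;
- $H_j$ is independent of $\Xi_j$ and has probability $1-\varepsilon_j$;
- $N_j$ is Poisson with mean $f_j\nu_0$, where $f_j$ is bounded on bounded sets and vanishes off $R_j$;
- $\Xi_j\subset N_j$ on $H_j$.

Take the triples independent, and let $\tau$ be the first $j\geq 0$ for which $H_j$ occurs. Then

$$\Pr(\tau=j)=\varepsilon_0\cdots\varepsilon_{j-1}(1-\varepsilon_j)=d_j,\qquad \sum_jd_j=1.$$

The event $\{\tau=j\}$ is independent of $\Xi_j$. Hence $\Xi_\tau$ has law $\sum_jd_jQ_j$, which is the law of $\Xi$.

Finally, $\Xi_\tau\subset N:=\sum_jN_j$, and $N$ is Poisson with mean $f\nu_0$, where $f=\sum_jf_j$. The function $f$ has the stated boundedness property. In particular it is finite off the null set $\Sigma$, so $f\nu_0$ is sigma-finite. □

REMARK 1. Singularities cannot be avoided. Suppose that $\nu_0(B_i)=1$ for all $i$, and that $\Xi$ consists of one independent point with law $\nu_0|_{B_i}$ in each $B_i$. Then (R) holds, but $\Xi\subset N$ forces $\nu(B_i)=\infty$ for every $i$.

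Now let $\eta$ be a nonatomic probability measure on $\mathcal Y$, and let $V$ be a random element of a standard Borel space. Say that $(\Xi,V)$ has property **(E)** if the following holds for every $k\ge0$ and every Borel set $C$ of triples $(v,a,y)$, with $a\in\mathcal Y^k$ and $y\in\mathcal Y$. Almost surely, for all $k$-tuples $a$ of distinct points of $\Xi$,

$$(\Xi\setminus a)\cap C_{V,a}\ne\varnothing\quad\Longleftrightarrow\quad\eta(C_{V,a})>0,$$

where $C_{V,a}=\{y:(V,a,y)\in C\}$.

**PROPOSITION 2.3.** (i) *One can write $\Xi=\{U_1,U_2,\dots\}$, with $(U_i)$ i.i.d. $\eta$ and independent of $V$, if and only if* (E) *holds.*

(ii) *One can arrange that $\Xi\subset\{U_1,U_2,\dots\}$, with $(U_i)$ i.i.d. $\eta$, if and only if* (A) *holds.*

PROOF. Given $V$ and any $k$ of the $U_i$, the others are i.i.d. $\eta$. There are countably many choices of indices, so (E) is necessary.

Assume (E). Taking $C$ to be the whole space shows that $\Xi$ is infinite. We enumerate it without repetition as $Z_1,Z_2,\dots$. Suppose that $S=(V,Z_1,\dots,Z_{n-1})$ has been chosen. List the remaining points, in their original order, as $X_1,X_2,\dots$. Let $m$ be the product of the law of $S$ with $\eta$. If $m(C)=0$, then $\eta(C_S)=0$ almost surely, so by (E) no $X_i$ lies in $C_S$. Thus each $(S,X_i)$ has a density with respect to $m$.

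For odd $n$, put $Z_n=X_1$. This ensures that all of $\Xi$ is enumerated.

For even $n$, we choose $Z_n$ with conditional law $\eta$, as follows. Start from the random variable $r_0=1$ and the function $d_0=1$. Let $s_i$ be a finite $m$-density of the measure $C\mapsto E[r_{i-1}1_C(S,X_i)]$, and set

$$\theta_i=\min(1,d_{i-1}/s_i),\qquad d_i=d_{i-1}-\theta_is_i,\qquad r_i=r_{i-1}(1-\theta_i(S,X_i)),$$

with $\theta_i=1$ where $s_i=0$. Both sequences decrease to nonnegative limits $d_\infty$ and $r_\infty$, and

$$\sum_iE[(r_{i-1}-r_i)1_C(S,X_i)]=\int_C(1-d_\infty)\,dm.\tag{4}$$

In particular, $E[r_\infty|S]=\int d_\infty(S,y)\eta(dy)$. On the event that this integral is positive, (E) supplies an $i$ with $d_\infty(S,X_i)>0$. Then $\theta_i(S,X_i)=1$, and so $r_\infty=0$. That event is determined by $S$, so it must be null. Hence $d_\infty=0$ almost everywhere and $r_\infty=0$ almost surely. Using a new uniform variable, take $Z_n=X_i$ with probability $r_{i-1}-r_i$. By (4), $(S,Z_n)$ has law $m$.

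Each $Z_n$ now has a conditional $\eta$-density $g_n$ given $(V,Z_1,\dots,Z_{n-1})$, and $g_n=1$ for even $n$.

We use the following fact ([24], Section 1; [19], Section 4). Let $\Pi$ be Poisson on $\mathcal Y\times(0,\infty)$ with mean $\eta(dy)dt$, and let $g$ be a probability density. Remove the point $(Z,Tg(Z))$ of $\Pi$ that minimizes $t/g(y)$, and lower every other point $(y,t)$ to $(y,t-Tg(y))$. Then $Z$, $T$ and the lowered process are independent. Their laws are $g\eta$, the standard exponential law, and the law of $\Pi$.

Start with $\Pi$ independent of $V$. Repeat this operation with $g_1,g_2,\dots$, evaluated at $V$ and the locations already removed. The removed locations, together with $V$, have the law of $(V,(Z_n))$. A point that is never removed has initial height at least $T_2+T_4+\cdots=\infty$. So every point is removed. Ordering $\Pi$ by height gives the sequence $(U_i)$, and transfer proves (i).

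Necessity in (ii) is immediate. Given (A), adjoin to $\Xi$ an independent i.i.d. $\eta$ sequence. The union still satisfies (A). Applying this to the $\eta^{k+1}$-null set $\{(a,y)\in C:\eta(C_a)=0\}$ gives the forward implication in (E), with $V$ constant. The adjoined sequence gives the reverse implication. Now apply (i) to the union. □

### 2.2. Removing auxiliary randomness

In (2) and (3), $P$ must be a function of $N$ alone. The uniform variable required by the transfer theorem has therefore to be found inside $N$.

**PROPOSITION 2.4.** (i) *Let $\nu$ be infinite, sigma-finite and nonatomic, and let $N'$ be Poisson with mean $3\nu$. There is a measurable function $(N,U)$ of $N'$ such that $N\subset N'$ is Poisson with mean $\nu$, and $U$ is uniform and independent of $N$.*

(ii) *Let $\mu$ be as in* (3), *with $\eta$ a probability measure and $\rho(\mathcal J|y)=\infty$ for all $y$. There is a measurable function $((U_i),U)$ of $\mu$ such that $(U_i)$ is an i.i.d. $\eta$ enumeration of the atoms of $\mu$, and $U$ is uniform and independent of $(U_i)$.*

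PROOF. (i) Partition $\mathcal W$ into infinitely many cells of $\nu$-mass one. Obtain $N^\circ$ from $N'$ by deleting each point that is alone in its cell. Infinitely many cells are empty for $N^\circ$. Given $N^\circ$, they contain a deleted point independently, each with probability $3/4$. These indicators yield two independent uniform variables $U,U'$ that are independent of $N^\circ$.

The number of points of $N^\circ$ in a cell stochastically dominates a Poisson variable of mean one. At level one this is the inequality $1-4e^{-3}>1-e^{-1}$. At higher levels its tail is that of a Poisson variable of mean three. Given their number, the points in a cell are i.i.d. So $U'$ can be used to keep, independently in each cell, a uniformly chosen subset whose size is Poisson with mean one. The points kept form $N$.

(ii) The points of $N$ have distinct locations, so $\mu$ determines $N$. Put $s_0(y)=\infty$. Let $s_i(y)$ be the largest of $1,1/2,1/4,\dots$ for which

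$$m_i(y):=\rho\big([s_i(y),s_{i-1}(y))\,\big|\,y\big)\ge1.$$

For almost every $y$, these bands have finite mass and cover $\mathcal J$. Let $\bar N$ record a point $(i,y)$ for each point $(s,y)$ of $N$ in band $2i-1$ or $2i$.

Given $\bar N$, the points choose their bands independently, the even band having probability $\pi=m_{2i}/(m_{2i-1}+m_{2i})$. The sum of $\min(\pi,1-\pi)$ over $\bar N$ has bounded terms and mean $\sum_i\int\min(m_{2i-1},m_{2i})\,d\eta=\infty$. By the Poisson Laplace functional, it is almost surely infinite. Hence the conditional law of the sequence of choices is nonatomic. Coding that sequence by a real number and applying its conditional distribution function gives a uniform variable independent of $\bar N$. Split it into independent uniform variables $U,U'$.

For each $y$, divide $(0,\infty)$ into consecutive intervals of lengths $m_{2i-1}(y)+m_{2i}(y)$. Use $U'$ to give each point $(i,y)$ an independent uniform height in the $i$th interval. The result is Poisson with mean $\eta(dy)dt$. Ordering it by height gives $(U_i)$. □

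## 3. Posterior analysis and its range

For $h\ge0$, define

$$\psi_n(\mathbf W)=\int\prod_{j=1}^{n(\mathbf p)}[h(W_j^*,N_n^*)]^{e_j}\,\mathcal P(dN|\nu).$$

The formulas in the next theorem are those of [13], Theorem 3.1. What is new is the class of priors for which they hold.

**THEOREM 3.1.** *An almost surely discrete random probability measure $P$ on $\mathcal W$ has the law of* (2), *for some sigma-finite nonatomic $\nu$ and some measurable $h\ge0$, if and only if* (R) *holds for some $\nu_0$. In that case, if $W_1,\dots,W_n|P$ are i.i.d. $P$, the following hold.*

(i) *The posterior law of the Poisson random measure is that of $N_n^*=N+\sum_j\delta_{W_j^*}$, where $N$ has law*

$$[\psi_n(\mathbf W)]^{-1}\prod_j[h(W_j^*,N_n^*)]^{e_j}\,\mathcal P(dN|\nu).$$

(ii) *The posterior law of $P$ is that of $h(w,N_n^*)N_n^*(dw)$, with $N$ as in* (i).

(iii) *The marginal law of $\mathbf W$ is $\psi_n(\mathbf W)\prod_j\nu(dW_j^*)$. Its integral over $\mathbf W^*$ is the exchangeable partition probability function.*

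PROOF. Under (2), $\Xi\subset N$, so (R) holds.

Conversely, assume (R). By Proposition 2.2 and transfer, $P$ can be coupled with a Poisson process $N$ that contains its atoms. The mean of $N$ is infinite, because $N$ is almost surely nonempty. By transfer again, we may take $P=\Phi(N,U)$. By Proposition 2.4(i), we may take $(N,U)$ to be a function of a Poisson process $N'\supset N$. Set

$$h(w,N')=\Phi(N,U)(\{w\}).$$

This function is jointly measurable, and $h(w,N')N'(dw)=P(dw)$ almost surely. Rename $N'$ as $N$, and call its mean $\nu$.

By (1), the joint law of $(\mathbf W,N)$ is

$$\prod_j[h(W_j^*,N)]^{e_j}\,\mathcal P(dN|\nu,\mathbf W)\prod_j\nu(dW_j^*).$$

Integrating out $N$ gives (iii). It follows that $0<\psi_n(\mathbf W)<\infty$ for almost every sample, although $h$ may vanish. Bayes rule gives (i) and (ii). □

### 3.1. Priors built from completely random measures

In the next result $\mu$ is fixed in advance. It may be, for instance, a gamma or a stable process.

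**THEOREM 3.2.** *Let $\mu$ be as in* (3), *and put $I=\{y:\rho(\mathcal J|y)=\infty\}$. Suppose that $\eta(I)>0$. Let $P$ be an almost surely discrete random probability measure on $\mathcal Y$.*

(i) *If $I=\mathcal Y$, then $P$ has the law of* (3) *for some $q\ge0$ if and only if* (A) *holds. Condition* (A) *is necessary for every $\rho$.*

(ii) *If $I=\mathcal Y$, then $P$ has the law of* (3) *for some $q>0$ if and only if* (F) *holds.*

(iii) *In general, $P$ has the law of* (3) *for some $q>0$ if and only if both of the following hold. The set $V=\Xi\setminus I$ is Poisson with mean $\rho(\mathcal J|y)\eta(dy)$ on $I^c$. Condition* (F) *holds for all sets $B\subset I$, which may now depend on $V$ as well as on $\mathbf Y$.*

PROOF. The atoms of $\mu$ have factorial moment measures $\prod_i\rho(\mathcal J|y_i)\eta(dy_i)$. So (A) is always necessary. From now on, replace $\eta$ on $I$ by an equivalent probability measure and rescale $\rho$. This changes neither $\mu$ nor the conditions.

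Assume (A) and $I=\mathcal Y$. By Proposition 2.3(ii) and transfer, we may take $P=\Phi((U_i),U)$, with all atoms among the $U_i$. By Proposition 2.4(ii), this is a function of $\mu$ carried by the atoms of $\mu$. Set $q(y,\mu)=P(\{y\})/\mu(\{y\})$ at those atoms, and $q=0$ elsewhere. This proves (i).

Part (ii) is a case of (iii). For (iii), we first check that, when $V$ has the stated law, the stated form of (F) is equivalent to (E) for $(\Xi\cap I,V)$.

Given $P$, every $k$-tuple of atoms is the value of $(Y_1,\dots,Y_k)$ with positive probability. So (F), applied to $B=C_{V,\mathbf Y}\setminus\{Y_1,\dots,Y_k\}$, implies (E). Conversely, let $a$ list the distinct observations in $I$. Each observation is either an entry of $a$ or a point in a fixed measurable enumeration of $V$. There are countably many such patterns, and for each pattern $B$ has the form $C_{V,a}$. So (E) implies (F).

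If $q>0$, then $\Xi$ is the set of atoms of $\mu$, so $V$ has the stated law. The restrictions of $\mu$ to $I$ and $I^c$ are independent. Hence Propositions 2.4(ii) and 2.3(i) give (E).

Conversely, under the two conditions, Proposition 2.3(i) and transfer give $P=\Phi(V,(U_i),U)$ with independent arguments. The atoms of this measure are exactly $V\cup\{U_1,U_2,\dots\}$. Realize $V$ as the atoms of $\mu$ in $I^c$, and $((U_i),U)$ as a function of $\mu|_I$. Then $P$ is a function of $\mu$ with the same atoms. Put $q=P(\{y\})/\mu(\{y\})$ where both masses are positive, and $q=1$ elsewhere. □

In each case the posterior follows from the formulas of Theorem 3.1, applied on $\mathcal J\times\mathcal Y$ with $h(s,y,N)=sq(y,\mu)$. Put

$$\mu_n^*=\mu+\sum_jJ_j\delta_{Y_j^*},\qquad \phi_n(\mathbf J,\mathbf Y)=E\prod_j[q(Y_j^*,\mu_n^*)]^{e_j},$$

where the expectation is over the prior law of $\mu$. Then $(\mathbf J,\mathbf Y)$ has law

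$$\phi_n(\mathbf J,\mathbf Y)\prod_jJ_j^{e_j}\rho(dJ_j|Y_j^*)\eta(dY_j^*).\tag{5}$$

Given $(\mathbf J,\mathbf Y)$, the measure $P$ is distributed as $q(y,\mu_n^*)\mu_n^*(dy)$, where $\mu$ has density $\phi_n^{-1}\prod_j[q(Y_j^*,\mu_n^*)]^{e_j}$ with respect to its prior law.

### 3.2. Finite activity and the optimal intensity

For random measures of finite activity it is customary to condition on the event that the model is nonzero; compare [4]. Say that $\mu$ *represents $P$ with defect $\varepsilon$* if there is a $q\ge0$ with the following properties. The measure $q(y,\mu)\mu(dy)$ is zero with probability $\varepsilon$, and conditionally on being nonzero it has the law of $P$.

The zero measure contributes nothing to the joint law of a sample of size $n\geq1$. So the posterior formulas above remain exact, and (5) is only multiplied by $(1-\varepsilon)^{-1}$.

**THEOREM 3.3.** *Let $B_1,B_2,\dots$ partition $\mathcal Y$, with $\eta(B_i)\le1$, and let $0<\varepsilon\le1/2$. Let $\mu$ be as in* (3), *where $\rho(\cdot|y)$ is nonatomic with finite total mass $K_i$ for $y\in B_i$.*

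(i) *If $K_i\ge C_0\log(i/\varepsilon)$ for all $i$, then $\mu$ represents with defect $\varepsilon$ every discrete prior satisfying* (R) *with $\nu_0=\eta$.*

(ii) *Suppose that $\eta(B_i)=1$ for all $i$ and that $K_1\le K_2\le\cdots$. If the conclusion of* (i) *holds, then $K_i\ge\log(i/(2\varepsilon))$ for all $i$.*

PROOF. The set $\Pi$ of atoms of $\mu$ is Poisson with mean $K_i\eta$ on $B_i$. Couple $(\Xi,H,\Pi)$ as in Proposition 2.1. Draw $P$ from its conditional law given $\Xi$, using independent randomness. Then $H$ is independent of $P$.

By transfer, we may write $1_HP=\Phi(\Pi,U)$. This measure is zero when $\Pi$ is empty. Otherwise, choose a point $y\in\Pi$ as a measurable function of $\Pi$. The variable $\rho((0,\mu(\{y\})]\,|\,y)/\rho(\mathcal J|y)$ is uniform given $\Pi$, and can serve as $U$. Taking ratios of atoms defines $q$ and proves (i).

For (ii), let $P$ put fixed positive weights on the set in Remark 1. A nonzero representation requires $\Pi$ to meet every $B_i$. Therefore

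$$1-\varepsilon\le\prod_l(1-e^{-K_l})\le\exp(-ie^{-K_i}).$$

It follows that $ie^{-K_i}\le-\log(1-\varepsilon)\le2\varepsilon$. □

REMARK 2. Two strictly positive cases remain. In (2), $h>0$ is possible exactly when $\Xi$ is Poisson with mean $\nu$ and $P$ is a function of $\Xi$. In (3) with $\eta(I)=0$, $q>0$ requires $\Xi$ to be Poisson with mean $\rho(\mathcal J|y)\eta(dy)$. When $\rho(\cdot|y)$ is nonatomic this is also sufficient, by transfer and the choice of $U$ in the last proof.

REMARK 3. Theorem 3.3 determines the order of the intensity, but not the best value of $C_0$. The functions $h$ and $q$ come from couplings and will usually have no closed form. No claim about computational cost is made.

## 4. Examples and multiplicative intensity models

### 4.1. Interacting atoms

Let $\Xi$ be determinantal, with nonnegative definite Hermitian kernel $K$ relative to $\eta$. Hadamard's inequality gives (R) with $\nu_0(dy)=K(y,y)\eta(dy)$. Hence every prior with these atoms, whatever its weights, is of the form (2). This includes projection kernels, which are outside the hypothesis of [11].

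If $\Xi$ is a Cox process whose directing measure is almost surely absolutely continuous with respect to $\eta$, then (A) holds. Thus the determinantal and shot-noise Cox priors of [4], conditioned to be nonzero, are reweightings of a gamma process.

### 4.2. The conditions are distinct

Let $P$ have $M\le\infty$ atoms which, given $M$, are i.i.d. $\eta$. Then $\alpha_k=E[(M)_k]\eta^k$, where $(M)_k$ is the falling factorial. Condition (A) always holds. Condition (F) holds exactly when $M=\infty$ almost surely.

Condition (R) holds for some $\nu_0$ exactly when $E[(M)_k]\le b^k$ for some finite $b$ and all $k$. For necessity, evaluate (R) on $B^k$, where $\eta(B)>0$ and $\nu_0(B)<\infty$. So a geometric number of components is covered by (3), but not by (2) on the original space.

No finite number of orders suffices in (R) or (A). On the circle $\mathbb R/\mathbb Z$, take as atoms i.i.d. uniform points $U_1,\dots,U_k$ together with $U_1+\cdots+U_k+1/2$. Any $k$ of these are i.i.d. uniform, so (R) holds up to order $k$. However, $\alpha_{k+1}$ is carried by finitely many graphs, and so is singular to $\eta^{k+1}$ for every nonatomic $\eta$. Such a prior is of neither form (2) nor form (3).

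Nor does (F) reduce to its case $n=0$. Let $\Delta$ be a closed nowhere dense subset of the circle with positive measure. Let $U_0,U_1,\dots$ be i.i.d. uniform, and take as atoms $U_0$ and those $U_i$ outside $\Delta+U_0$. Then (A) holds, and (F) fails for $B=(\Delta+Y_1)\setminus\{Y_1\}$.

To see that the case $n=0$ holds, fix $B$ of positive measure. Suppose that $B\subset\Delta+u$, up to null sets, for all $u$ in a set $E$ of positive measure. The continuous function $x\mapsto|E\cap(B-x)|$ then has positive integral and vanishes on the dense open set $\Delta^c$, which is impossible. So $B\setminus(\Delta+U_0)$ almost surely has positive measure, and hence contains an atom.

### 4.3. Moving averages with dependent atoms

Section 4 of [13] studies intensities $\int k(x|y)\xi(dy)$, with $\xi$ completely random, under the likelihood

$$L(\mathbf X|\xi)=e^{-\xi(g)}\prod_{i=1}^n\int k(X_i|Y_i)\xi(dY_i).$$

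Write $\mathcal D(dD|\eta)$ for the law of the Dirichlet process with parameter $\eta$, and $m(d\mathbf Y)$ for the marginal law of a sample from it.

**COROLLARY 4.1.** *Let $\xi$ be a purely atomic, boundedly finite random measure whose atoms satisfy* (A) *for a probability measure $\eta$. Then $\xi$ has the law of $\xi_D(dy)=q(y,D)D(dy)$ for some $q\geq0$, where $D$ has law $\mathcal D(dD|\eta)$. If $0<E[L(\mathbf X|\xi)]<\infty$, the posterior law of $(\mathbf Y,D)$ is proportional to*

$$e^{-\xi_D(g)}\Big[\prod_{i=1}^nk(X_i|Y_i)q(Y_i,D)\Big]\,\mathcal D\Big(dD\,\Big|\,\eta+\sum_i\delta_{Y_i}\Big)\,m(d\mathbf Y).$$

PROOF. The atoms of $D$, ranked by weight, are i.i.d. $\eta$ and independent of the ranked weights ([8], Section 4). The ranked weights have a nonatomic law. Hence $D$ supplies $((U_i),U)$ as in Proposition 2.4(ii). The proof of Theorem 3.2(i) does not use that $P$ has mass one, so it applies to $\xi$. The posterior follows from Ferguson's identity

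$$\Big[\prod_iD(dY_i)\Big]\mathcal D(dD|\eta)=\mathcal D\Big(dD\,\Big|\,\eta+\sum_i\delta_{Y_i}\Big)m(d\mathbf Y).\qquad\square$$

## 5. Proof of Proposition 2.1

We prove an inequality on a finite grid and then pass to the limit.

Let $p=2^{-n}$ with $n\ge9$, and let $\Gamma$ be a finite subset of $\{0,p,2p,\dots\}$. A random subset of $\Gamma$ has *rate* $\lambda$ if it contains each $v$ independently with probability $1-e^{-p\lambda(v)}$. Rates add under independent unions.

For a family $\mathcal H$ of subsets of $\Gamma$, let $\langle\mathcal H\rangle$ be the family of sets containing a member of $\mathcal H$. Define

$$c(\mathcal H)=\min\Big\{\sum_{S\in\mathcal G}p^{|S|}:\ \mathcal H\subset\langle\mathcal G\rangle\Big\}.$$

The function $c$ is subadditive and at most one. Also, $c(\mathcal H)\le c(\mathcal H')$ whenever $\mathcal H\subset\langle\mathcal H'\rangle$.

**PROPOSITION 5.1.** *Let $0<\varepsilon\le1/2$, and let $\Lambda$ have rate at least $10^4\log((1+v)/\varepsilon)$. Then, for every family $\mathcal H$,*

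$$\Pr(\Lambda\in\langle\mathcal H\rangle)\ge(1-\varepsilon)\,c(\mathcal H).$$

PROOF. Put $L=2^9$ and $A_0=\varnothing$. For $j\ge1$, put

$$A_j=\Gamma\cap[0,2^j/L),\qquad r_j=\lceil2^{-j}(j+\log_2(1/\varepsilon))\rceil.$$

Note that $Lp|A_j|\le2^j$. Let $\Lambda_j$ have rate

$$\lambda_j(v)=L+L\sum_{i=1}^jr_i1_{\{v\notin A_i\}},$$

and set $\varepsilon_j=\varepsilon(1-2^{-j})$. Say that $\mathcal H$ has *level $j$* if $|H\setminus A_j|<2^j$ for all $H\in\mathcal H$. We prove by induction on $j$ that, for $\mathcal H$ of level $j$ and $0<u\le1$,

$$c(\mathcal H)\ge(1-2^{-j-1})u\quad\Longrightarrow\quad\Pr(\Lambda_j\in\langle\mathcal H\rangle)\ge(1-\varepsilon_j)u.\tag{6}$$

For $j=0$ the hypothesis forces $\mathcal H=\{\varnothing\}$, and (6) holds.

Let $j\ge1$. Since $\lambda_j\ge\lambda_0$, we may assume that

$$\Pr(\Lambda_0\in\langle\mathcal H\rangle)<u.\tag{7}$$

Let $W$ have rate $L$ off $A_j$ and rate zero on $A_j$. For $w\subset\Gamma\setminus A_j$, let $\mathcal T(w)$ consist of the inclusion-minimal members of $\{H\setminus w:H\in\mathcal H\}$. We claim that

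$$E\sum_{T\in\mathcal T(W)}(Lp)^{|T|}\le(2e)^{2^j}u.\tag{8}$$

Take $T\in\mathcal T(w)$ and put $Z=w\cup T$, so that $Z\in\langle\mathcal H\rangle$. Since $w$ and $T$ are disjoint,

$$\Pr(\Lambda_0=Z)=e^{-Lp|A_j|}(e^{Lp}-1)^{|T|}\Pr(W=w)\ge e^{-2^j}(Lp)^{|T|}\Pr(W=w).$$

For each $Z\in\langle\mathcal H\rangle$, fix a member $H_Z\in\mathcal H$ contained in $Z$. If $(w,T)$ yields $Z$, then $H_Z\setminus w\subset T$. Minimality gives equality, so $T\subset H_Z$. Also $T\cap A_j=Z\cap A_j$ and $w=Z\setminus T$. The pair $(w,T)$ is therefore determined by $Z$ and a subset of $H_Z\setminus A_j$. So at most $2^{2^j}$ pairs yield any one $Z$. Summing over $Z$ and using (7) proves (8).

Split $\mathcal T(W)$ into $\mathcal T^-$, the members of size less than $2^{j-1}$, and the rest, $\mathcal T^+$. By (8),

$$E\,c(\mathcal T^+)\le L^{-2^{j-1}}(2e)^{2^j}u.$$

Markov's inequality and $j+1\le2^j$ give

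$$\Pr\big(c(\mathcal T^+)>2^{-j-1}u\big)\le\big(4e/\sqrt L\big)^{2^j}\le2^{-2^j}.$$

Call $W$ *good* if $c(\mathcal T^+)\le2^{-j-1}u$. Since $\mathcal H\subset\langle\mathcal T(W)\rangle$, a good $W$ satisfies

$$c(\mathcal T^-)\ge c(\mathcal H)-c(\mathcal T^+)\ge(1-2^{-j})u.$$

Moreover, $\mathcal T^-$ has level $j-1$.

Realize $\Lambda_j$ as the union of $\Lambda_{j-1}$ and $r_j$ copies of $W$, all independent. Some copy is good with probability at least $1-2^{-2^jr_j}\ge1-\varepsilon2^{-j}$. Condition on the copies, and apply the induction hypothesis to the family $\mathcal T^-$ of the first good one. If $\Lambda_{j-1}\in\langle\mathcal T^-\rangle$, then $\Lambda_j\in\langle\mathcal H\rangle$. Hence

$$\Pr(\Lambda_j\in\langle\mathcal H\rangle)\ge(1-\varepsilon2^{-j})(1-\varepsilon_{j-1})u\ge(1-\varepsilon_j)u.$$

This proves (6).

For large $j$ we have $A_j=\Gamma$, so every family has level $j$. If $c(\mathcal H)>0$, apply (6) with $u=c(\mathcal H)$. It remains to bound the rate. If $v\notin A_i$, then $i\le9+\log_2(1+v)$. Also, $\sum_{i\le m}r_i\le m+2+\log_2(1/\varepsilon)$. Since $(1+v)/\varepsilon\ge2$,

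$$\lambda_j(v)\le2^9\Big(12+\log_2\frac{1+v}{\varepsilon}\Big)\le13\cdot2^9\log_2\frac{1+v}{\varepsilon}\le10^4\log\frac{1+v}{\varepsilon}.\qquad\square$$

PROOF OF PROPOSITION 2.1. Up to null sets, $(B_i,\nu_0)$ is isomorphic to a subinterval of $[i-1,i)$ with Lebesgue measure. The set $\Xi$ almost surely avoids any given null set. We may therefore regard $\Xi$ as a point process on $[0,\infty)$ that satisfies (R) for Lebesgue measure.

Let $N$ be Poisson with intensity $10^4\log((1+t)/\varepsilon)$. Let $\Xi'$ equal $\Xi$ on an independent event $H$ of probability $1-\varepsilon$, and be empty otherwise. Take $\Gamma=p\mathbb Z\cap[0,n)$. For a locally finite set $x$, let $x^{(n)}$ consist of those $v\in\Gamma$ for which $x$ meets $[v,v+p)$.

By (R), $\Pr(S\subset\Xi^{(n)})\le p^{|S|}$ for every $S\subset\Gamma$. A union bound then gives $\Pr(\Xi^{(n)}\in\mathcal U)\le c(\mathcal U)$ for every increasing family $\mathcal U$. Proposition 5.1 applies to $N^{(n)}$. So, if $\varnothing\notin\mathcal U$,

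$$\Pr(\Xi'^{(n)}\in\mathcal U)\le(1-\varepsilon)c(\mathcal U)\le\Pr(N^{(n)}\in\mathcal U).$$

If $\varnothing\in\mathcal U$, both probabilities equal one. By Strassen's theorem [21], these inequalities yield a coupling with $\Xi'^{(n)}\subset N^{(n)}$.

As $n\to\infty$, the two marginals converge in law to $\Xi'$ and $N$ for the vague topology. The couplings are therefore tight. The order relation between counting measures is closed, so any limit point is a coupling with $\Xi'\subset N$. By transfer, we may attach $(\Xi,H)$ to $\Xi'$ with their original joint law.

On $[i-1,i)$ the intensity of $N$ is at most $10^4\log(2i/\varepsilon)\le C_0\log(i/\varepsilon)\le K_i$. Add independent Poisson points to raise it to $K_i$. Finally, discard the points outside the images of the $B_i$ and map back to $\mathcal W$. □
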